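\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\Sk}{\mathfrak{S}_k}
\DeclareMathOperator{\dist}{dist}

\title{Semilinear Schr\"odinger equations:\\ polynomially many positive solutions at a critical set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns the number of solutions of
\begin{equation}\tag{NLS}
-\e^2\Delta v+v+V(x)v=K(x)v^p,\qquad v\in W^{1,2}(\Rn),\quad v>0,
\end{equation}
for small $\e>0$. Here $n\geq2$, $p>1$, and $p<\frac{n+2}{n-2}$ if $n\geq3$. Throughout we assume:
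\begin{description}
\item[(V)] $V\in C^2(\Rn)$ is bounded, and $W:=1+V$ has positive infimum;
\item[(K)] $K\in C^2(\Rn)$ is bounded and positive.
\end{description}
The places where solutions concentrate are determined by the function
\[
A=W^{\theta}K^{-2/(p-1)},\qquad \theta=\frac{p+1}{p-1}-\frac n2 .
\]

The main theorem of Chapter 4 of Secchi's thesis \cite{S}, obtained with Ambrosetti and Malchiodi \cite{AMS}, concerns a compact manifold $M$ of critical points of $A$ that is nondegenerate in the sense of Bott. It gives $l(M)$ solutions concentrating at $M$, where $l(M)\leq\dim M+1$ is one plus the cup-length. These solutions have one peak. For minimum sets, the cup-length bound was later extended to Berestycki--Lions nonlinearities in \cite{CJT}.

A second group of papers constructs solutions with $k$ peaks at a single critical set. Kang and Wei \cite{KW} found them at strict local maxima of $V$, and excluded them, for $k\geq2$, at nondegenerate minima. Related results that use the topology of the coefficients are due to Dancer and Yan \cite{DY} and to Dancer, Lam and Yan \cite{DLY}. D'Aprile and Ruiz \cite{DR} treated nondegenerate saddle points. For general nonlinearities, Byeon and Tanaka \cite{BT} treated non-minimal critical sets such as local maxima, and Jin \cite{J} treated minimum sets that are closed manifolds or polyhedra with nonzero top homology. In all these results $k$ is fixed before $\e$ is chosen, so they give no rate of growth for the number of solutions.

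Rates are known when $n=1$, by the work of Felmer, Mart\'inez and Tanaka \cite{FMT}. They are also known for the Neumann problem, where Lin, Ni and Wei \cite{LNW} place a large number of interior peaks by extremizing the reduced energy; see \cite{ACW} for long chains of boundary peaks. Extremization is suited to maxima of $A$. At other critical sets the reduced energy has a saddle structure whose dimension grows with $k$.

We show that the number of solutions concentrating at $M$ grows at least like a power of $1/\e$. Let $U$ be the positive radial solution of $-\Delta U+U=U^p$ in $W^{1,2}(\Rn)$, and set
\[
z^y(x)=\Big(\frac{W(y)}{K(y)}\Big)^{\frac1{p-1}}U\big(W(y)^{1/2}x\big),\qquad \sigma=\tfrac12\inf W^{1/2}.
\]

\begin{definition}
A solution $v$ of (NLS) has \emph{$k$ peaks at $M$, with accuracy $\delta$}, if there are points $x_1,\dots,x_k$ with $\dist(x_i,M)\leq\delta$ and $|x_i-x_j|\geq\e/\delta$ for $i\neq j$, such that
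\[
\Big|v(x)-\sum_{i=1}^k z^{x_i}\Big(\frac{x-x_i}{\e}\Big)\Big|\leq\delta\sum_{i=1}^k e^{-\sigma|x-x_i|/\e}\qquad\text{for all }x\in\Rn.
\]
\end{definition}

Let $s(k)$ be the number of ones in the binary expansion of $k$. In the setting of \cite{S} our result reads as follows.

\begin{theorem}\label{th:bott}
Let (V) and (K) hold. Let $M$ be a compact connected nondegenerate critical manifold of $A$ with Morse index $\mu$, and suppose that $d:=\dim M+\mu\geq1$. Then there are $b>0$ and $\delta_\e\to0$ such that, for all small $\e>0$ and for every integer $k$ with
\begin{equation}\label{eq:range}
1\leq k\leq k_\e:=\big\lfloor \e^{-1}|\log\e|^{-b}\big\rfloor,
\end{equation}
(NLS) has at least $1+(d-1)(k-s(k))$ solutions with $k$ peaks at $M$, with accuracy $\delta_\e$. In total, at least $k_\e$ solutions concentrate at $M$, and at least $k_\e^2/4$ do so if $d\geq2$.
\end{theorem}

The only case left out, $d=0$, is a nondegenerate minimum point, where the conclusion fails by \cite{KW}.

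Neither nondegeneracy nor a manifold structure is needed. We call a compact set $M\neq\emptyset$ of critical points of $A$ an \emph{isolated critical set} if $A$ is constant on $M$ and some neighbourhood of $M$ contains no other critical point. Let $C^q(A,M)$ be the integral cohomology of its Conley index for the flow of $-\n A$; the definition is recalled in Section \ref{sec:prel}.

\begin{theorem}\label{th:main}
Let (V) and (K) hold, and let $M$ be an isolated critical set of $A$. Suppose that $C^q(A,M)\neq0$ for some $q\geq1$, and let $d$ be the largest such $q$. Then there are $b>0$ and $\delta_\e\to0$ such that, for all small $\e>0$ and all $k$ as in \eqref{eq:range}:
\begin{description}
\item[(i)] (NLS) has a solution with $k$ peaks at $M$, with accuracy $\delta_\e$;
\item[(ii)] if $C^d(A,M)\otimes\Z_2\neq0$, it has at least $1+(d-1)(k-s(k))$ such solutions.
\end{description}
Solutions obtained for different values of $k$ are different.
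\end{theorem}

To our knowledge, for $n\geq2$ both the range \eqref{eq:range} and the count for each $k$ are new even at a nondegenerate saddle point or a nondegenerate manifold of minima. The power $\e^{-1}$ in \eqref{eq:range} cannot be improved in general; see Proposition \ref{prop:sharp}.

As in \cite{S}, the proof uses a finite dimensional reduction. We make it uniform in $k$ by using weighted supremum norms, in the manner of \cite{LNW}. The main step is to write the reduced gradient in terms of pair forces that are nearly central and \emph{exactly} antisymmetric, so that their errors do not add up along a long chain of peaks. We test this formula against two motions. One translates a cluster, as in \cite{DR}. The other is a bounded expanding field, of the kind used to prove monotonicity formulas for minimal surfaces. Together they give a pseudo-gradient flow that keeps the peaks apart at every energy level. The number $(d-1)(k-s(k))$ is a known lower bound for the category of the space of $k$ unordered points of $\R^d$; see \cite{R,Ka}. We prove the relative version that we need.

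\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $\ell=|\log\e|$ and $\rho=\lambda\log\ell$. The constant $\lambda\geq1$ is fixed in Lemma \ref{lem:field}.
\item $C$ and $c$ are positive constants independent of $\e$, $k$, the positions of the peaks, \emph{and $\lambda$}. Statements hold for $\e$ below a threshold that may depend on $\lambda$. This threshold and all terms $o(1)$ are uniform in $k$ and in the positions.
\item $X\lesssim Y$ means $X\leq\ell^CY$, and $\widetilde O(\e)$ is a quantity of modulus $\lesssim\e$.
\item $W_\e(x)=W(\e x)$, $K_\e(x)=K(\e x)$, $\bar\beta=\sup W^{1/2}$, and $\Sk$ is the symmetric group.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

Let $M$ be an isolated critical set at level $a$. Let $O\supset M$ be a bounded open set whose closure contains no other critical point. Take a smooth $\chi$ that equals $0$ near $M$ and $1$ near $\de O$, and put $h^\pm=\pm(A-a)+t(\chi-\frac12)$. For small $t>0$ we have $h^\pm<0$ on $M$, $\max\{h^+,h^-\}>0$ on $\de O$, and
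\begin{equation}\label{eq:transv}
\pm\n A\cdot\n h^\pm>0\quad\text{on }\overline O\cap\{h^\pm=0\}.
\end{equation}
These properties survive $C^1$-small perturbations. So we may take $h^\pm$ smooth, with $(0,0)$ a regular value of $(h^+,h^-)$. Then
\[
N=\{x\in\overline O: h^+(x)\leq0,\ h^-(x)\leq0\}\subset O
\]
is a compact manifold with corners, and its boundary is the union of the two faces $N^\pm=N\cap\{h^\pm=0\}$. It is an isolating block of $M$ for $-\n A$, with exit set $N^-$. By definition $C^q(A,M)=H^q(N,N^-;\Z)$, and this group does not depend on the block \cite{C}.

Setting $u(x)=v(\e x)$, we look for nonzero solutions of
\[
S(u):=-\Delta u+W_\e u-K_\e u_+^p=0 .
\]
They are positive by the maximum principle. They are the nonzero critical points of
\[
f_\e(u)=\int_\Rn e(u),\qquad e(u)=\tfrac12|\n u|^2+\tfrac12W_\e u^2-\tfrac1{p+1}K_\e u_+^{p+1}.
\]

We use the following classical facts \cite{GNN,Kw,AM}. The function $U$ is unique and $U'<0$. Both $U(r)$ and $-U'(r)$ are asymptotic to a positive multiple of $r^{-(n-1)/2}e^{-r}$. The bounded solutions of $-\Delta w+w=pU^{p-1}w$ decay exponentially and are spanned by the derivatives $\de_lU$.

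The function $z^y$ solves $-\Delta z+W(y)z=K(y)z^p$, and its energy for this equation is $C_1A(y)$, where $C_1=(\frac12-\frac1{p+1})\int U^{p+1}$. Since $z^y$ is a critical point of that energy, differentiation in $y$ gives
\begin{equation}\label{eq:gradA}
C_1\n A(y)=\tfrac12\n W(y)\int (z^y)^2-\tfrac1{p+1}\n K(y)\int(z^y)^{p+1}.
\end{equation}

For $k\geq1$ let
\[
\Gamma=\{\xi\in(\Rn)^k:\ \e\xi_i\in O,\quad r_{ij}:=|\xi_i-\xi_j|>\rho\ \text{ for }i\neq j\}.
\]
Fix a radial nonincreasing $\zeta\in C_0^\infty(B_1)$ with $\int\zeta=1$. For $\xi\in\Gamma$ put
\[
z_i=z^{\e\xi_i}(\cdot-\xi_i),\qquad z=\sum_iz_i,\qquad \zeta_i=\zeta(\cdot-\xi_i),\qquad\beta_i=W(\e\xi_i)^{1/2}\geq2\sigma,
\]
\[
r(x)=\min_i|x-\xi_i|,\qquad \omega(x)=\sum_ie^{-\sigma|x-\xi_i|}.
\]
Then $z_i+|\n z_i|\leq Ce^{-\beta_i|x-\xi_i|}$. Since $z^y$ and $\zeta$ are radial and monotone,
\begin{equation}\label{eq:kappa}
\int\n z^y\otimes\n\zeta=\kappa(y)\,\mathrm{Id},\qquad \kappa(y)\geq c\quad(y\in\overline O).
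\end{equation}
A ball of radius $t\geq1$ contains at most $Ct^n$ of the $\xi_j$. Hence, for $\alpha>0$ and $t\geq0$,
\begin{equation}\label{eq:pack}
\sum_{j:\,|x-\xi_j|\geq t}e^{-\alpha|x-\xi_j|}\leq C_\alpha e^{-\alpha t/2}.
\end{equation}
In particular $z\leq C\omega\leq Ce^{-\sigma r(x)/2}$.

\begin{lemma}\label{lem:error}
There is $\gamma\in(0,(p-1)\sigma/4]$, independent of $\lambda$, such that with $\eta:=e^{-\gamma\rho}=\ell^{-\gamma\lambda}$ one has, for all $\xi\in\Gamma$,
\[
|S(z)|\leq C(\eta z+\e\omega),\qquad \Big|\int z\n\zeta_i\Big|\leq C\eta .
\]
\end{lemma}

\begin{proof}
We have
\[
S(z)=\sum_i\big(W_\e-W(\e\xi_i)\big)z_i+\sum_i\big(K(\e\xi_i)-K_\e\big)z_i^p-K_\e\Big(z^p-\sum_iz_i^p\Big).
\]
The functions $W$ and $K$ are bounded, and Lipschitz near $\overline O$. So the coefficients in the first two sums are at most $C\e|x-\xi_i|$, and these sums are at most $C\e\omega$.

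The last bracket is nonnegative. Let $t=\sigma/(16\bar\beta)$. Where $r(x)\geq t\rho$, the bracket is at most $z^p\leq Ce^{-(p-1)\sigma t\rho/2}z$. Where $|x-\xi_i|<t\rho$, we have $z_i\geq ce^{-2\bar\beta t\rho}=ce^{-\sigma\rho/8}$, while $z-z_i\leq Ce^{-\sigma\rho/4}$ by \eqref{eq:pack}. There the bracket is at most
\[
z^p-z_i^p\leq C(z-z_i)\leq Ce^{-\sigma\rho/8}z.
\]
The second estimate follows from $\int z_i\n\zeta_i=0$ and the same bound on $z-z_i$.
\end{proof}

\section{Invertibility of the linearized operator}

Let $E$ be the Banach space of continuous functions with $\|h\|_*=\sup|h|/\omega<\infty$. For $\mathbf c\in(\Rn)^k$ put $|\mathbf c|_\infty=\max_i|\mathbf c_i|$. Let $L=-\Delta+W_\e-pK_\e z^{p-1}$.

\begin{lemma}\label{lem:inv}
For $\xi\in\Gamma$, $h\in E$ and $\mathbf b\in(\Rn)^k$ there is a unique $(w,\mathbf c)\in E\times(\Rn)^k$ such that
\[
Lw=h+\sum_i\mathbf c_i\cdot\n\zeta_i,\qquad\int w\n\zeta_i=\mathbf b_i\quad(1\leq i\leq k).
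\]
Moreover $\|w\|_*+\|\n w\|_*+|\mathbf c|_\infty\leq C(\|h\|_*+|\mathbf b|_\infty)$.
\end{lemma}

\begin{proof}
We first prove the bound for $\|w\|_*+|\mathbf c|_\infty$. If it fails, there is a sequence of solutions with $\e\to0$, $\rho\to\infty$ and arbitrary $k$, such that
\[
\|w\|_*+|\mathbf c|_\infty=1,\qquad \|h\|_*+|\mathbf b|_\infty\to0.
\]
Choose any index $i$ for each term of the sequence. Along a subsequence, $\e\xi_i\to y$, $\mathbf c_i\to\bar{\mathbf c}$, and $w(\cdot+\xi_i)\to\bar w$ in $C^1_{loc}$. The limit $\bar w$ is bounded and satisfies
\[
-\Delta\bar w+W(y)\bar w-pK(y)(z^y)^{p-1}\bar w=\bar{\mathbf c}\cdot\n\zeta,\qquad\int\bar w\n\zeta=0 .
\]
Testing with $\n z^y$ and using \eqref{eq:kappa} gives $\bar{\mathbf c}=0$. So $\bar w$ is a combination of the $\de_lz^y$, and \eqref{eq:kappa} gives $\bar w=0$. As the index was arbitrary, $|\mathbf c|_\infty\to0$ and $\sup_{\{r\leq R\}}|w|\to0$ for every fixed $R$.

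Choose $R>1$ so that $pK_\e z^{p-1}\leq\sigma^2$ on $\{r\geq R\}$. Since $-\Delta\omega\geq-\sigma^2\omega$, we have $L\omega\geq2\sigma^2\omega$ there. Also $\omega\geq e^{-\sigma R}$ on $\{r\leq R\}$, and $w$ vanishes at infinity. The maximum principle gives $\|w\|_*\to0$, a contradiction. The gradient bound follows from interior estimates, because $\omega$ varies by a bounded factor on unit balls.

By the same barrier, $\mathcal R=(-\Delta+W_\e)^{-1}$ is bounded on $E$. For fixed $\e$ and $\xi$ the map $w\mapsto\mathcal R(K_\e z^{p-1}w)$ is compact on $E$. Indeed, the image of the unit ball is bounded in $C^1$, and is dominated by a multiple of $e^{-\sigma'|x|}$ with $\sigma'=\min\{p,\frac32\}\sigma>\sigma$. After applying $\mathcal R$ to the first equation, the system is therefore a compact perturbation of the identity of $E\times(\Rn)^k$. It is injective, hence invertible.
\end{proof}

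\section{The finite dimensional reduction}

\begin{lemma}\label{lem:red}
There is an $\Sk$-invariant $C^1$ map $\Gamma\ni\xi\mapsto u_\xi=z+w\in W^{1,2}(\Rn)$, and there are vectors $\mathbf c_i(\xi)$, such that
\begin{equation}\label{eq:proj}
S(u_\xi)=\sum_i\mathbf c_i\cdot\n\zeta_i,\qquad\int u_\xi\n\zeta_i=0,\qquad\|w\|_*+\|\n w\|_*\leq C\eta .
\end{equation}
The function $\Phi(\xi)=f_\e(u_\xi)$ satisfies
\begin{equation}\label{eq:exact}
\n_i\Phi:=\n_{\xi_i}\Phi=-\int_{B_1(\xi_i)}S(u_\xi)\,\n u_\xi .
\end{equation}
If $\n\Phi(\xi)=0$, then $S(u_\xi)=0$ and $u_\xi>0$. Finally, $u_\xi$ determines $k$ and the set $\{\xi_1,\dots,\xi_k\}$.
\end{lemma}

\begin{proof}
The equations in \eqref{eq:proj} are those of Lemma \ref{lem:inv} with $\mathbf b_i=-\int z\n\zeta_i$ and
\[
h=-S(z)+K_\e\big[(z+w)_+^p-z^p-pz^{p-1}w\big].
\]
On $\{\|w\|_*\leq t\}$, with $t\leq1$, the bracket has Lipschitz constant at most $Ct^{\min\{1,p-1\}}$ in $E$. We have $\e\leq\eta$. So Lemma \ref{lem:error} and the contraction principle give a solution as in \eqref{eq:proj}, unique in a ball of $E$ of fixed small radius. Uniqueness gives the invariance.

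For fixed $\e$ and $k$ the space $E$ does not depend on $\xi$, up to equivalence of norms. The map
\[
(\xi,u,\mathbf c)\mapsto\Big(u-\mathcal R\big[K_\e u_+^p+\textstyle\sum_i\mathbf c_i\cdot\n\zeta_i\big],\ \big(\int u\n\zeta_i\big)_i\Big)
\]
is $C^1$. At our solution, its derivative in $(u,\mathbf c)$ is a small perturbation of the operator inverted in Lemma \ref{lem:inv}. By the implicit function theorem and uniqueness, $(u_\xi,\mathbf c)$ is $C^1$ in $\xi$ with values in $E\times(\Rn)^k$. Since $\mathcal R\colon E\to W^{1,2}$ is bounded, $u_\xi$ is also $C^1$ with values in $W^{1,2}$.

Write $u=u_\xi$. Differentiating $\int u\,\de_m\zeta_j=0$ with respect to the $l$-th coordinate of $\xi_i$ gives
\[
\int\frac{\de u}{\de\xi_{i,l}}\,\de_m\zeta_j=\delta_{ij}\int u\,\de_l\de_m\zeta_i=-\delta_{ij}\int\de_lu\,\de_m\zeta_i .
\]
Multiplying by $\mathbf c_{j,m}$ and summing proves \eqref{eq:exact}. By \eqref{eq:kappa} it follows that $\n_i\Phi=-(\kappa(\e\xi_i)\mathrm{Id}+o(1))\mathbf c_i$. Thus $\mathbf c=0$ at a critical point.

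Suppose that $u_\xi=u_{\xi'}=u$, where $\xi'$ may have a different number of components. The two sums of peaks differ uniformly by $o(1)$. Each profile has its only maximum at its centre, so every $\xi'_j$ lies within $o(1)$ of some $\xi_i$, and conversely. By \eqref{eq:proj}, both points are critical points of $\zeta*u$. By \eqref{eq:kappa}, this function is strictly concave on a ball of fixed radius about $\xi_i$. Hence $\xi'_j=\xi_i$.
\end{proof}

The weight $\omega$ is too crude to compare $w$ with the interaction of two peaks. We need a sharper bound on the truncated Voronoi cells
\[
\Omega_i=\{x:\ |x-\xi_i|=r(x)\leq\ell^2\}.
\]

\begin{lemma}\label{lem:sharp}
On $\Omega_i$ one has $z+|\n z|\lesssim e^{-\beta_i|x-\xi_i|}+\e$. On $\Omega_i\setminus B_2(\xi_i)$ one has
\[
|w|+|\n w|\lesssim\eta\, e^{-\beta_i|x-\xi_i|}+\e .
\]
\end{lemma}

\begin{proof}
Put $\psi_j=e^{-(\beta_j-\ell^{-2})|x-\xi_j|}$ and $\psi=\sum_j\psi_j$, so that $z+|\n z|\leq C\psi$. We have
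\[
(-\Delta+W_\e)\psi_j\geq\big(\beta_j^2-(\beta_j-\ell^{-2})^2-C\e|x-\xi_j|\big)\psi_j .
\]
Summing, we get $(-\Delta+W_\e)\psi\geq2\sigma\ell^{-2}\psi-C\e$.

Write $K_\e((z+w)_+^p-z^p)=mw$, where $0\leq m(x)\leq C\omega^{p-1}$, and let $L'=-\Delta+W_\e-m$. On $\{r>1\}$ we have $|L'w|=|S(z)|\leq C(\eta\psi+\e)$. Choose $R=C\log\ell$ so that $m\leq\sigma\ell^{-2}$ on $\{r\geq R\}$. On that set
\[
L'\psi\geq\sigma\ell^{-2}\psi-C\e,\qquad L'1\geq\sigma^2 .
\]
On $\{r\leq R\}$ we have $\psi\geq e^{-\bar\beta R}$, so $|w|\leq C\eta\lesssim\eta\psi$. Compare $\pm w$ on $\{r\geq R\}$ with $\ell^{C'}(\eta\psi+C''\e)$, for large constants $C'$ and $C''$. This gives $|w|\lesssim\eta\psi+\e$ everywhere. Interior estimates give the same bound for $|\n w|$ on $\{r\geq2\}$.

It remains to bound $\psi$ at a point $x\in\Omega_i$. The terms with $|x-\xi_j|>\ell^2$ add up to less than $\e$, by \eqref{eq:pack}. There are at most $C\ell^{2n}$ other terms. For each of them $|\beta_j-\beta_i|\leq C\e\ell^2$ and $|x-\xi_j|\geq|x-\xi_i|$, so $\psi_j\leq Ce^{-\beta_i|x-\xi_i|}$.
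\end{proof}

\section{The finite dimensional functional}

Write $i\sim j$ if $i\neq j$ and $r_{ij}\leq2\ell^2$. Each index has at most $C\ell^{2n}$ such neighbours. Let $e_{ij}=(\xi_i-\xi_j)/r_{ij}$.

\begin{lemma}\label{lem:force}
For $\xi\in\Gamma$ there are vectors $F_{ij}=-F_{ji}$ and $E_{ij}=-E_{ji}$, and numbers $\tau_{ij}=\tau_{ji}$, defined for $i\sim j$, such that
\begin{align}
\n_i\Phi&=\sum_{j\sim i}F_{ij}+\e\big(C_1\n A(\e\xi_i)+o(1)\big),\label{eq:F1}\\
\n_i\Phi&=\sum_{j\sim i}(\tau_{ij}e_{ij}+E_{ij})+\widetilde O(\e),\label{eq:F2}
\end{align}
and
\begin{equation}\label{eq:F3}
e^{-\beta_ir_{ij}}\lesssim\tau_{ij},\qquad|E_{ij}|\lesssim\eta\tau_{ij}+\e .
\end{equation}
\end{lemma}

\begin{proof}
{\sl Step 1.} Let $u=u_\xi$. The stress tensor $T(u)=e(u)\mathrm{Id}-\n u\otimes\n u$ satisfies
\[
\operatorname{div}T(u)=S(u)\n u+\e H,\qquad H=\tfrac12\n W(\e x)u^2-\tfrac1{p+1}\n K(\e x)u_+^{p+1}.
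\]
On $\Omega_i$ the function $S(u)$ is supported in $B_1(\xi_i)$. So \eqref{eq:exact} becomes
\[
\n_i\Phi=-\int_{\de\Omega_i}T(u)\nu+\e\int_{\Omega_i}H,
\]
where $\nu$ is the outer normal.

The convex set $\Omega_i$ has volume and perimeter $\lesssim1$. Its boundary consists of the faces $\Pi_{ij}=\Omega_i\cap\Omega_j$ with $j\sim i$, which may be empty, and of a part on which $r(x)=\ell^2$. The latter contributes $O(e^{-c\ell^2})=o(\e)$. Define
\[
F_{ij}=-\int_{\Pi_{ij}}T(u)\nu .
\]
This is antisymmetric, because the two cells have opposite normals on their common face. On $\Omega_i\supset B_{\rho/2}(\xi_i)$ we have $|u|\leq Ce^{-\sigma|x-\xi_i|/2}$ and $u-z_i=o(1)$. Hence \eqref{eq:gradA} gives $\int_{\Omega_i}H=C_1\n A(\e\xi_i)+o(1)$. This proves \eqref{eq:F1}.

\smallskip
{\sl Step 2.} Let $T^0=\frac12(|\n z|^2+W_\e z^2)\mathrm{Id}-\n z\otimes\n z$, and let $F^0_{ij}=-\int_{\Pi_{ij}}T^0\nu=-F^0_{ji}$. On $\Pi_{ij}$ we have $r(x)=|x-\xi_i|\geq r_{ij}/2\geq\rho/2$, and therefore $|u|^{p-1}\leq C\eta$. Lemma \ref{lem:sharp} then gives
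\begin{equation}\label{eq:FF0}
|F_{ij}-F_{ij}^0|\lesssim\eta e^{-\beta_ir_{ij}}+\e .
\end{equation}

Put $g_j=K(\e\xi_j)z_j^p$ and
\[
J_{ij}=-\int_{\Omega_i}g_j\n z,\qquad G_{ij}=-\int_\Rn g_i\n z_j .
\]
On $\Omega_i$ we have $\operatorname{div}T^0=\sum_jg_j\n z+O(\e)$. If $r_{ij}>2\ell^2$, then $\xi_j$ is at distance more than $\ell^2$ from $\Omega_i$, and all such $j$ together are negligible by \eqref{eq:pack}. Thus
\[
\sum_{j\sim i}F^0_{ij}=J_{ii}+\sum_{j\sim i}J_{ij}+\widetilde O(\e).
\]
The cell $\Omega_i$ and the cells $\Omega_j$ with $j\sim i$ have disjoint interiors and cover $B_{\ell^2}(\xi_i)$. Moreover $G_{ii}=0$ and $|G_{ij}|\leq Ce^{-\sigma r_{ij}}$. Therefore
\[
J_{ii}+\sum_{j\sim i}J_{ji}=-\int_\Rn g_i\n z+\widetilde O(\e)=\sum_{j\sim i}G_{ij}+\widetilde O(\e).
\]
Combining the last two formulas with \eqref{eq:F1}, we obtain
\begin{equation}\label{eq:GE}
\n_i\Phi=\sum_{j\sim i}(G_{ij}+E_{ij})+\widetilde O(\e),\qquad E_{ij}:=F_{ij}-F_{ij}^0+J_{ij}-J_{ji}=-E_{ji}.
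\end{equation}

For $j\sim i$ and $x\in\Omega_i$ we have $\rho/2\leq|x-\xi_j|\leq3\ell^2$ and $|\beta_i-\beta_j|\leq C\e\ell^2$. Hence $g_j\leq C\eta e^{-\beta_i|x-\xi_j|}$ on $\Omega_i$. By Lemma \ref{lem:sharp} and the triangle inequality, $|J_{ij}|\lesssim\eta e^{-\beta_ir_{ij}}+\e$. The same bound holds for $J_{ji}$, since $|\beta_i-\beta_j|r_{ij}\leq1$. With \eqref{eq:FF0} this yields
\begin{equation}\label{eq:E}
|E_{ij}|\lesssim\eta e^{-\beta_ir_{ij}}+\e .
\end{equation}

\smallskip
{\sl Step 3.} By rotational symmetry about the line through $\xi_i$ and $\xi_j$, we have $G_{ij}=t_{ij}e_{ij}$ for a real number $t_{ij}$. Let $e=e_{ij}$ and $g=g_i(\cdot+\xi_i)$. Placing the origin at $\xi_j$ and reflecting in $e^\perp$, we find
\[
t_{ij}=\int_{\{x\cdot e>0\}}\big[g(x-r_{ij}e)-g(x+r_{ij}e)\big]\,\big|\de_ez^{\e\xi_j}(x)\big|\,dx .
\]
Since $g$ is radially decreasing, the bracket is nonnegative. It is at least $c$ on $B_1(r_{ij}e)$. Hence
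\[
t_{ij}\geq c\,r_{ij}^{-(n-1)/2}e^{-\beta_jr_{ij}} .
\]
If the two profiles $z^{\e\xi_i}$, $z^{\e\xi_j}$ and the two values of $K$ were equal, we would have $t_{ij}=t_{ji}$. These data depend in a Lipschitz way on the points $\e\xi_i,\e\xi_j\in\overline O$. So $|t_{ij}-t_{ji}|\leq C\e\ell^2$ for $i\sim j$. With $\tau_{ij}=\frac12(t_{ij}+t_{ji})$, formulas \eqref{eq:F2} and \eqref{eq:F3} follow from \eqref{eq:GE} and \eqref{eq:E}.
\end{proof}

We shall look for critical points of $\Phi$ in the compact set
\[
D=\{\xi:\ \e\xi_i\in N,\quad r_{ij}\geq2\rho\ \text{ for }i\neq j\}\subset\Gamma .
\]
Let $D^+$ be the set of $\xi\in D$ with $\e\xi_i\in N^+$ for some $i$. We call $X\in(\Rn)^k$ \emph{admissible} at $\xi\in D$ if
\begin{description}
\item[(a)] $\sum_iX_i\cdot\n_i\Phi(\xi)>0$;
\item[(b)] $e_{ij}\cdot(X_i-X_j)>0$ whenever $r_{ij}=2\rho$;
\item[(c)] $\pm\n h^\pm(\e\xi_i)\cdot X_i>0$ whenever $\e\xi_i\in N^\pm$.
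\end{description}

\begin{lemma}\label{lem:field}
One can fix $\lambda$ and $b\geq3$ so that the following holds for small $\e$ and all $k\leq\e^{-1}\ell^{-b}$. If $\xi\in D$ has $r_{ij}=2\rho$ for some pair, or $\e\xi_i\in\de N$ for some $i$, then there is an admissible vector at $\xi$.
\end{lemma}

\begin{proof}
{\sl Step 1.} Suppose that some pair is at distance $2\rho$, say $r_{12}=2\rho$. Put
\[
\varphi(x)=|x|^{1/\ell-1}x,\qquad\varphi(0)=0,\qquad X_i=\varphi(\xi_i-\xi_1).
\]
Then $|X_i|\leq(\operatorname{diam}O/\e)^{1/\ell}\leq3$. For $x\neq0$ the matrix $D\varphi(x)$ is symmetric, with eigenvalues $|x|^{1/\ell-1}$ and $\ell^{-1}|x|^{1/\ell-1}$. So $e\cdot D\varphi\,e\geq\ell^{-1}|D\varphi\,e|$ for every unit vector $e$. The singularity at $0$ is integrable on segments, and integration gives
\begin{equation}\label{eq:mono}
e_{ij}\cdot(X_i-X_j)\geq\ell^{-1}|X_i-X_j|>0\qquad(i\neq j).
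\end{equation}
In particular $X$ satisfies (b).

Multiply \eqref{eq:F2} by $X_i$ and sum over $i$. By antisymmetry, the pair $\{i,j\}$ contributes $(X_i-X_j)\cdot(\tau_{ij}e_{ij}+E_{ij})$. By \eqref{eq:F3} and \eqref{eq:mono} there is $C_*$, independent of $\lambda$, such that
\[
\sum_iX_i\cdot\n_i\Phi\geq(1-\eta\ell^{C_*})\sum_{i<j,\ i\sim j}\tau_{ij}\,e_{ij}\cdot(X_i-X_j)-k\e\ell^{C_*}
\]
and $\tau_{12}\geq\ell^{-C_*}e^{-2\bar\beta\rho}=\ell^{-C_*-2\bar\beta\lambda}$. We now fix $\lambda\geq1$ with $\gamma\lambda\geq C_*+1$, and then
\[
b=2C_*+2\bar\beta\lambda+3 .
\]
Every term of the last sum is positive, and $e_{12}\cdot(X_1-X_2)=(2\rho)^{1/\ell}\geq1$. Hence
\[
\sum_iX_i\cdot\n_i\Phi\geq\tfrac12\ell^{-C_*-2\bar\beta\lambda}-\ell^{C_*-b}>0,
\]
which is (a). If no $\e\xi_i$ lies on $\de N$, then $X$ is admissible.

\smallskip
{\sl Step 2.} A \emph{cluster} is a connected component of the graph defined by $\sim$. If $i$ and $j$ lie in the same cluster $I$, then $|\e\xi_i-\e\xi_j|\leq2k\e\ell^2\leq2/\ell$. When \eqref{eq:F1} is summed over $I$, the $F_{ij}$ cancel. So
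\begin{equation}\label{eq:cluster}
\sum_{j\in I}\n_j\Phi=\e\,|I|\,\big(C_1\n A(\e\xi_i)+o(1)\big)\qquad\text{for every }i\in I.
\end{equation}

Suppose that some $\e\xi_i$ lies on $\de N$. In each cluster $I$ that contains such an index $i$, choose one, and put $X'_j=\n A(\e\xi_i)$ for all $j\in I$. Put $X'_j=0$ in the other clusters. Since $|\n A|\geq c$ on $\de N$, \eqref{eq:cluster} shows that $X'$ satisfies (a). It satisfies (c) by \eqref{eq:transv} and the uniform continuity of $\n A$ on $N$. Also $X'_i=X'_j$ whenever $r_{ij}=2\rho$. If there is no such pair, $X'$ is admissible. Otherwise $X'+tX$ is admissible for small $t>0$, with $X$ from Step 1.
\end{proof}

From now on $\lambda$ and $b$ are fixed as in this lemma, and $k\leq k_\e$.

\section{Topological tools}

The group $\Sk$ acts freely on $D$. For a subgroup $G$, we call a class in $H^*(D/G)$ \emph{characteristic} if it is pulled back from the classifying space $BG$. The next lemma is a relative form of the usual estimate by the Schwarz genus.

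\begin{lemma}\label{lem:LS}
Let $G\subset\Sk$ be a subgroup and $\F$ a field. Suppose that $\mathsf x\in H^*(D/G,D^+/G;\F)$, that $\mathsf y\in H^q(D/G;\F)$ is characteristic, and that $\mathsf x\cup\mathsf y\neq0$. Then $\Phi$ has at least $q+1$ $\Sk$-orbits of critical points in $D$.
\end{lemma}

\begin{proof}
Suppose that the set $Z$ of critical points in $D$ consists of $m\leq q$ orbits. By Lemma \ref{lem:field}, $Z$ lies in the interior of $D$. Every point of $D\setminus Z$ has an admissible vector: it is given by Lemma \ref{lem:field} where that lemma applies, and by $\n\Phi$ elsewhere.

The admissible vectors at a point form a convex cone, and each of them stays admissible at nearby points of $D$. A partition of unity, followed by averaging over $\Sk$, gives a smooth equivariant vector field near $D\setminus Z$ that is admissible on $D\setminus Z$. After multiplication by a suitable positive invariant function, it extends smoothly by zero to $Z$. Let $\phi_t$ be its flow.

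By (b) and (c), a trajectory can leave $D$ only through $D^+$, and it does so as soon as it meets $D^+$. Let $\mathcal U_0$ be the set of points whose forward trajectory leaves $D$. The sets $D$ and $D^+$ are compact. By Wa\.zewski's theorem \cite{C}, $\mathcal U_0$ is open in $D$, and the flow gives an equivariant deformation retraction of $\mathcal U_0$ onto $D^+$. Thus $\mathsf x$ comes from $H^*(D/G,\mathcal U_0/G)$.

By (a), every other trajectory converges to a point of the finite set $Z$. For $\xi\in Z$ let $\mathcal B(\xi)$ be the set of points of $D\setminus\mathcal U_0$ that flow to $\xi$. We claim that $\mathcal B(\xi)$ does not meet the closure of $\mathcal B(\xi')$ when $\xi'\neq\xi$ lies in the orbit of $\xi$.

To see this, fix a small $t>0$. There is $\delta>0$ such that $\Phi$ increases by at least $\delta$ along any trajectory that crosses $B_{2t}(\xi)\setminus B_t(\xi)$. A given point of $\mathcal B(\xi)$ is carried by some $\phi_T$ into $B_t(\xi)\cap\{\Phi>\Phi(\xi)-\delta\}$, and so are all points close to it. Those points cannot converge to $\xi'$, because $\Phi(\xi')=\Phi(\xi)$. This proves the claim.

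Hence $\mathcal B(\xi)$ is contained in the open set
\[
\mathcal U(\xi)=\{\dist(\cdot,\mathcal B(\xi))<\dist(\cdot,\mathcal B(\xi'))\ \text{ for all }\xi'\neq\xi\text{ in the orbit of }\xi\}\subset D .
\]
For a fixed orbit these sets are disjoint and are permuted freely by $G$. So their union admits a continuous $G$-map to the discrete space $G$. We obtain in this way invariant open sets $\mathcal U_1,\dots,\mathcal U_m$, whose union $\mathcal U$ contains $D\setminus\mathcal U_0$.

If $m\geq1$, an invariant partition of unity gives a $G$-map from $\mathcal U$ to the join of $m$ copies of $G$. This join is a free $G$-complex of dimension $m-1<q$, so $\mathsf y$ vanishes on $\mathcal U/G$. If $m=0$ the same holds, because $\mathcal U$ is empty. Thus $\mathsf y$ comes from $H^q(D/G,\mathcal U/G)$. It follows that $\mathsf x\cup\mathsf y$ comes from $H^*(D/G,(\mathcal U_0\cup\mathcal U)/G)=0$, a contradiction.
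\end{proof}

To find such classes we need many disjoint copies of one relative cycle of $(N,N^+)$. This is why $d$ is taken to be the top degree.

\begin{lemma}\label{lem:Y}
Let $d$ be as in Theorem \ref{th:main}, and let $\F$ be a finite prime field with $C^d(A,M)\otimes\F\neq0$. Then there are a compact oriented manifold $Y$ of dimension $n-d$, a ball $B\subset\R^d$ centred at $0$, a continuous map $\jmath\colon(Y\times B,\de Y\times B)\to(N,N^+)$, a class $\alpha\in H^{n-d}(N,N^+;\F)$ and a constant $c_0>0$ such that
\[
\langle\jmath(\cdot,t)^*\alpha,[Y]\rangle=1,\qquad|\jmath(y,t)-\jmath(y',t')|\geq c_0|t-t'|
\]
for all $y,y'\in Y$ and $t,t'\in B$.
\end{lemma}

\begin{proof}
Choose $\vartheta\in H^d(N,N^-;\Z)$ with nonzero image in $H^d(N,N^-;\F)$. The integral cohomology of the finite pair $(N,N^-)$ vanishes above degree $d$, so the same is true with any constant coefficients. By Hopf's theorem, $\vartheta$ is then the pull-back of the generator under a map $g\colon(N,N^-)\to(S^d,*)$. Indeed, the obstructions lie in the groups $H^{i+1}(N,N^-;\pi_i(S^d))$ with $i>d$.

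We may take $g$ smooth, hence Lipschitz, and constant near $N^-$. Let $Y$ be the preimage of a common regular value of $g$ and $g|_{N^+}$, different from $*$. Its class in $H_{n-d}(N,N^+;\F)$ is $\pm\vartheta\cap[N]$. This class is nonzero, by the duality isomorphism $H^d(N,N^-;\F)\cong H_{n-d}(N,N^+;\F)$ \cite[Theorem 3.43]{H}. So some $\alpha$ takes the value $1$ on it.

Over a small coordinate ball $B$ about the regular value, $g$ is a trivial bundle with fibre $(Y,\de Y)$. Let $\jmath$ be a trivialization. Then $g(\jmath(y,t))=t$, and the inequality follows from the Lipschitz bound on $g$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\xi\in D$ be a critical point of $\Phi$. By \eqref{eq:cluster}, $\n A(\e\xi_i)=o(1)$ for every $i$. Since $M$ is the whole critical set of $A$ in $N$, we get $\dist(\e\xi_i,M)=o(1)$. By Lemma \ref{lem:red}, $u_\xi(x/\e)$ solves (NLS) and has $k$ peaks at $M$, with an accuracy $\delta_\e\to0$ that does not depend on $k$ or $\xi$. Different orbits, and different values of $k$, give different solutions. It remains to count the orbits.

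\smallskip
{\sl Step 1: a family of configurations.} Take $\F$, $Y$, $B$, $\jmath$ and $\alpha$ from Lemma \ref{lem:Y}. A suitable $\F$ exists because $C^d(A,M)$ is finitely generated and nonzero. In case (ii) we take $\F=\Z_2$.

Write $k$ as a sum of $s=s(k)$ distinct powers $2^m$, and for each of them take a complete binary tree of height $m$. This forest has $k$ leaves, which we number $1,\dots,k$, and $k-s$ inner vertices. Let $P$ be the space of assignments $\mathbf v=(\mathbf v_f)$ of a unit vector of $\R^d$ to each edge $f$, such that the two edges below any inner vertex carry opposite vectors. Then $P\cong(S^{d-1})^{k-s}$ has dimension
\[
q=(d-1)(k-s).
\]

Put $r_0=\e\rho/c_0$. In $\R^d$ place a row of $s$ balls with disjoint interiors, one of radius $2^mr_0$ for the tree of height $m$. They fit inside the ball of radius $kr_0$ about $0$. Since $k\e\rho\to0$, they lie in $B$. For a leaf $i$, let $o_i$ be the centre of the ball of its tree, and put
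\[
t_i(\mathbf v)=o_i+r_0\sum_f2^{\operatorname{ht}(f)}\mathbf v_f .
\]
The sum runs over the edges on the path from the root to $i$. Here $\operatorname{ht}(f)$ is the height of the lower end of $f$, and leaves have height $0$.

If the paths to two leaves $i$ and $j$ of one tree separate at edges of height $h$, then
\[
|t_i-t_j|\geq r_0\big(2\cdot2^h-2(2^h-1)\big)=2r_0 .
\]
For leaves of different trees the same bound holds, since each $t_i$ lies at depth at least $r_0$ inside its ball. Therefore
\[
\iota(y,\mathbf v)=\big(\e^{-1}\jmath(y_i,t_i(\mathbf v))\big)_{1\leq i\leq k}
\]
defines a map $\iota\colon(Q,\de Q)\to(D,D^+)$, where $Q=Y^k\times P$.

\smallskip
{\sl Step 2: proof of (i).} Let $\mathsf x_0\in H^{k(n-d)}(D,D^+;\F)$ be the pull-back of $\alpha\times\dots\times\alpha$ under the map $(D,D^+)\to(N,N^+)^k$, $\xi\mapsto\e\xi$. For every $\mathbf v\in P$,
\begin{equation}\label{eq:fibre}
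\langle\iota(\cdot,\mathbf v)^*\mathsf x_0,[Y^k]\rangle=\pm1 .
\end{equation}
So $\mathsf x_0\neq0$. Lemma \ref{lem:LS}, with the trivial group and $\mathsf y=1$, gives a critical point.

\smallskip
{\sl Step 3: proof of (ii).} We may assume $d\geq2$, and we use $\Z_2$ coefficients. Let $G$ be the automorphism group of the rooted forest. It has order $2^{k-s}$ and acts faithfully on the leaves, so $G\subset\Sk$. It acts on $P$ by permuting the edges, and on $Y^k$ by permuting the factors. The maps $(t_1,\dots,t_k)$ and $\iota$ are equivariant. In particular $G$ acts freely on $P$.

Let $\mathcal E$ be the $q$-dimensional representation of $G$ formed by the assignments of a vector of $\R^{d-1}$ to each edge, with opposite vectors on the two edges below each inner vertex. Let
\[
\mathsf y=w_q(D\times_G\mathcal E)\in H^q(D/G)
\]
be the top Stiefel--Whitney class of the associated bundle. This class is characteristic.

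Deleting the last coordinate of every $\mathbf v_f$ gives a $G$-map $P\to\mathcal E$. Its zeros are the $2^{k-s}$ points at which every $\mathbf v_f$ is a pole of $S^{d-1}$. They are nondegenerate, and they form a single orbit because the action is free. Thus $w_q(P\times_G\mathcal E)$ is Poincar\'e dual to a point of the closed connected manifold $P/G$. The class $\iota^*\mathsf y$ is its pull-back under the bundle projection $Q/G\to P/G$. So $\iota^*\mathsf y$ is dual to a fibre $(Y,\de Y)^k$.

Steenrod's external power \cite[Chapter VII]{SE} extends $\alpha\times\dots\times\alpha$ to a class in $H^{k(n-d)}(EG\times_G(N,N^+)^k;\Z_2)$. Since $G$ acts freely on $D$, it pulls back to a class $\mathsf x\in H^{k(n-d)}(D/G,D^+/G)$ whose lift to $(D,D^+)$ is $\mathsf x_0$. By \eqref{eq:fibre},
\[
\langle\iota^*(\mathsf x\cup\mathsf y),[Q/G]\rangle=\langle\iota(\cdot,\mathbf v)^*\mathsf x_0,[Y^k]\rangle=1 .
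\]
Lemma \ref{lem:LS} now gives $q+1$ orbits of critical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bott}]
The manifold $M$ is an isolated critical set, and its Conley index is the Thom space of the negative normal bundle. So $C^*(A,M)$ is the compactly supported cohomology of the total space of that bundle, which is a connected manifold of dimension $d=\dim M+\mu$. This cohomology vanishes above degree $d$, and equals $\Z$ or $\Z_2$ in degree $d$. Hence Theorem \ref{th:main}(ii) applies. Finally $k-s(k)\geq\lfloor k/2\rfloor$. So for $d\geq2$ each $k$ contributes at least $k/2$ solutions, and the sum over $k\leq k_\e$ is at least $k_\e^2/4$.
\end{proof}

The last result shows that, under the hypotheses of either theorem, the range \eqref{eq:range} is optimal up to the logarithmic factor.

\begin{proposition}\label{prop:sharp}
Write $x=(x^1,x')\in\R\times\R^{n-1}$. Let $K\equiv1$ and $V(x)=e^{-(x^1)^2}+1-e^{-|x'|^2}$, so that $M=\{0\}$ is a nondegenerate critical point with $d=1$. If $v_\e$ solves (NLS) and has $k(\e)$ peaks at $M$, with accuracy $\delta_\e\to0$, then $\e k(\e)\to0$.
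\end{proposition}

\begin{proof}
We use moving planes \cite{GNN}. The solution $v=v_\e$ vanishes at infinity. Fix a unit vector $e$ orthogonal to the $x^1$-axis and $t>0$, and let $x^*$ be the reflection of $x$ in $\{x\cdot e=t\}$. On $\{x\cdot e>t\}$ the function $\varphi(x)=v(x^*)-v(x)$ satisfies
\[
-\e^2\Delta\varphi+(W-m)\varphi=\big(W(x)-W(x^*)\big)v(x^*)>0,
\]
where $m$ is bounded and $m\leq pv^{p-1}$ wherever $\varphi<0$. A negative minimum of $\varphi$ can therefore occur only in the compact set $\{pv^{p-1}\geq\inf W\}$. So $\varphi\geq0$ for large $t$. The strong maximum principle and Hopf's lemma allow $t$ to be decreased to $0$, and give $\de_ev<0$ on $\{x\cdot e>0\}$. Hence all local maxima of $v$ lie on the $x^1$-axis.

For small $\delta_\e$, each ball $B_\e(x_i)$ contains a local maximum of $v$, because $v(x_i)$ exceeds the values on its boundary. So the points $x_i$ lie within $\e$ of the axis. As $|x_i-x_j|\geq\e/\delta_\e$, their first coordinates differ by at least $\e$. These coordinates lie in $[-\delta_\e,\delta_\e]$, so $k(\e)\leq1+2\delta_\e/\e$.
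\end{proof}

\begin{remark}
For $k\geq4$ we have $k-s(k)\geq3$. So if $d\geq2$ in Theorem \ref{th:bott}, each single $k\geq4$ in the range \eqref{eq:range} already yields at least $3d-2>l(M)$ solutions.
\end{remark}

\begin{remark}
We have not optimized $b$. For $d\geq2$ we do not claim that \eqref{eq:range} is the full range of $k$; at local maxima, \cite{LNW} suggests a larger one. Positivity of the peaks enters through $\tau_{ij}>0$, so the proof does not cover the magnetic equation of \cite[Chapter 5]{S}, where the sign of the interaction depends on the phases.
\end{remark}

\end{document}
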